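\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,total={6.5in,10in}]{geometry}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Riesz Transforms and Regularity of Parabolic Graphs]{Riesz Transforms and Regularity of Parabolic Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman recently showed that a parabolic Lipschitz graph with small constant is regular, and parabolic uniformly rectifiable, whenever its transversal parabolic Riesz transforms are bounded on $L^2$. We give a short, self-contained proof. It treats all spatial dimensions $0\le k\le n-1$ at once and applies to every Lipschitz constant up to $(6k+15)^{-1/2}$. The proof rests on a monotonicity property of the kernel, an even reflection, and Parseval's identity.
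\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

David and Semmes \cite{DS1} proved that an Ahlfors--David regular (ADR) measure is uniformly rectifiable if all sufficiently smooth odd singular integrals are bounded on $L^2$ of that measure. They asked whether the Riesz transform alone suffices \cite{DS2}. It does in dimension one, by Mattila, Melnikov and Verdera \cite{MMV}, and in codimension one, by Nazarov, Tolsa and Volberg \cite{NTV}. The preprint \cite{OAI} announces the remaining cases.

The question has a counterpart in parabolic space $\PP^n=\RR^n\times\RR$, with norm $\|(X,t)\|=|X|+|t|^{1/2}$, associated distance $d_p$, and cylinders $C_r(X,t)=\{(Y,s):|Y-X|<r,\ |s-t|<r^2\}$. Fix an integer $0\le k\le n-1$. A measure $\mu$ with unbounded support is \emph{$(k+2)$-ADR} if $\mu(C_r(X,t))\approx r^{k+2}$ for all $(X,t)\in\supp\mu$ and $r>0$. Its $\beta$-numbers are
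\[
\beta_{2,\mu}((X,t),r)^2=\inf_V\ r^{-k-4}\int_{C_r(X,t)}d_p((Y,s),V)^2\dd\mu(Y,s),
\]
where $V$ is the product of an affine $k$-plane of $\RR^n$ with the time axis. The measure is \emph{parabolic uniformly rectifiable} if, for some constant $C$,
\begin{equation}\label{carleson}
\int_0^R\int_{C_R(X,t)}\beta_{2,\mu}(\,\cdot\,,r)^2\dd\mu\,\frac{\mathrm dr}{r}\le CR^{k+2},
\qquad (X,t)\in\supp\mu,\quad R>0.
\end{equation}
The \emph{parabolic Riesz transform} is the singular integral with kernel
\[
K_k^+(X,t)=X\,t^{-(k+3)/2}e^{-|X|^2/(4t)}\,\one_{\{t>0\}}.
\]

In this setting the question is already interesting for the graph of a Lip$(1,1/2)$ function $A$, that is, a function which is Lipschitz for $d_p$. Such a graph satisfies \eqref{carleson} exactly when $A$ is \emph{regular}, meaning that $D_t^{1/2}A\in BMO$ \cite{H97,HLN}, and regularity can fail \cite{KW,LS}. Hofmann \cite{H95} showed that regularity is equivalent to the boundedness of a parabolic Calder\'on commutator. Boundedness of all admissible singular integrals on a graph also forces regularity; see \cite[Appendix~B]{BHMN}, and see Hoffman and Jaye \cite{HJ} for more general measures. For the Riesz transform alone, Hoffman \cite[Theorem~1.1]{Hof} proved the following theorem, with an unspecified small constant in place of
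\[
\epsilon_k:=(6k+15)^{-1/2}.
\]

\begin{theorem}\label{main}
Let $0\le k\le n-1$, and let $A:\PP^k\to\RR^{n-k}$ have Lip$(1,1/2)$ constant at most $\epsilon_k$. Let $\mu$ be a $(k+2)$-ADR measure whose support is the graph $\Gamma=\{(x,A(x,t),t)\}\subset\PP^n$. Assume that the $n-k$ transversal components of the parabolic Riesz transform are bounded on $L^2(\mu)$. Then $A$ is regular and $\mu$ is parabolic uniformly rectifiable.
\end{theorem}

Hoffman, Hyde and Mourgoglou \cite{HHM} have since used this theorem as an input, to treat measures whose supports are bilaterally approximated by unions of planes.

The proof in \cite{Hof} builds on Tolsa's lower bound for Riesz transforms on Euclidean Lipschitz graphs \cite{To1,To2}. It splits the transform into dyadic pieces, compares each piece with a commutator, and controls the interaction between scales by a parabolic theory of $\alpha$-numbers. It must also carry the operator bounds over to mollified and localized graphs. For this it extends the singular integral estimates of \cite{BHHLN} to higher codimension. The case $k=0$ is handled by a further argument.

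Our purpose is to prove Theorem~\ref{main} without these tools. There are two steps.

First, let $B$ be a periodic Lip$(1,1/2)$ function. Denote by $N_\delta B$ the transversal Riesz transform of the constant $1$ on the graph of $B$, made symmetric in time and truncated at time lag $\delta$. Denote by $\Lambda_\delta$ the half-order time derivative, truncated at the same lag. We regard $N_\delta$ as a nonlinear nonlocal operator acting on $B$ and pair it with $\Lambda_\delta B$. Monotonicity of $z\mapsto ze^{-|z|^2/4}$ near the origin and one Gaussian integral give
\[
\langle N_\delta B,\Lambda_\delta B\rangle\ge\tfrac14\|\Lambda_\delta B\|_2^2 .
\]
No decomposition into scales is needed. Both sides are finite from the start, so no smoothing is needed either.

Second, we restrict $A$ to a cube and extend it to a periodic function $B$ by reflecting across the faces. On the cube, $N_\delta B$ differs from the transform of the indicator of the cube by at most a logarithm of the distance to the boundary. Thus we never have to bound an operator on a modified graph. In fact, the only consequence of the hypothesis that we use is a testing condition on indicators of cubes; see Theorem~\ref{main2}.

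Several ingredients have precedents. Pairing a Riesz transform with a coordinate function produces a positive energy. This is used by Jaye and Nazarov \cite{JN}, and by Chen, Liu and Liu \cite{CLL}, who obtain $\dot H^{1/2}$ estimates for Euclidean graphs in this way. That is half of a (parabolic) derivative less than we need. We gain the other half by testing against $\Lambda_\delta B$ instead of $B$. This is an averaged form of Nirenberg's method of translations \cite{Nir}; see \cite{BL,Coz} for nonlocal versions. Inequality \eqref{SV} below is of Stroock--Varopoulos type \cite{Var}. The reduction to a time-symmetric kernel by duality is from \cite{Hof}, and the Fourier estimate for the $\beta$-numbers is a periodic version of the one due to Dorronsoro \cite{Dor} and Hofmann \cite{H97}. We prove everything that we use.

As in \cite{Hof}, large Lipschitz constants are not covered. We do not reprove the auxiliary theorems of that paper on $\alpha$-numbers and on general kernels, since they are no longer needed.

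\section{From Riesz Transform Bounds to Regularity of the Graph}

\subsection{Notation and Setting}

Points of $\PP^k$ are written $u=(x,t)$ and increments are written $h=(y,s)$. We put
\[
\Delta_hf(u)=f(u)-f(u-h).
\]
When $k=0$, the space $\RR^k$ is a point of unit mass and all spatial variables equal zero. Cylinders in $\PP^k$ are denoted by $C'_r(u)$. A \emph{cube} is a translate of $Q_r=(-r,r)^k\times(-r^2,r^2)$, and $BMO$ is defined using these cubes. Implicit constants depend only on $n$, $k$ and the ADR constant of $\mu$.

Let $A$, $\Gamma$ and $\mu$ be as in the first two sentences of Theorem~\ref{main}. Set
\[
L=\|A\|_{lip}=\sup_{u\ne v}\frac{|A(u)-A(v)|}{\|u-v\|}\le\epsilon_k,
\qquad \Phi(x,t)=(x,A(x,t),t).
\]
The map $\Phi$ is bi-Lipschitz, so the ADR condition gives $\mu(\Phi(I))\approx|I|$ for each parabolic dyadic cube $I$. Every open set is a countable disjoint union of such cubes. By outer regularity, it follows that
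\begin{equation}\label{density}
\mu=\Phi_\#(\omega\dd u),\qquad\text{with }\omega\approx1 .
\end{equation}

For $s\ne0$ and $z\in\RR^{n-k}$, define
\[
w(h)=|s|^{-(k+3)/2}e^{-|y|^2/(4|s|)},\qquad G_s(z)=z\,e^{-|z|^2/(4|s|)},
\]
and
\[
K(u,u-h)=w(h)\,G_s(\Delta_hA(u)).
\]
We set $K=0$ when $s=0$. For $s>0$, the vector $K(u,u-h)$ consists of the transversal components of $K_k^+(\Phi(u)-\Phi(u-h))$. Observe that $K(u,v)=-K(v,u)$ and that
\begin{equation}\label{size}
w(h)\lesssim\|h\|^{-k-3},\qquad |G_s(z)|\le|z|,\qquad |K(u,u-h)|\lesssim L\|h\|^{-k-2}.
\end{equation}

Any of the usual truncations may be used in Theorem~\ref{main}. Precisely, fix Borel functions $\chi_r:\PP^k\times\PP^k\to[0,1]$, $r>0$, such that
\[
\chi_r(u,v)=0\ \text{ if }\|u-v\|\le r/8,\qquad \chi_r(u,v)=1\ \text{ if }\|u-v\|\ge8r .
\]
This includes the sharp cutoff $d_p(\Phi(u),\Phi(v))>r$ and the smooth dyadic cutoffs of \cite{Hof}. Identifying $L^2(\mu)$ with $L^2(\omega\dd u)$, we put
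\[
\mathcal R_r^+f(u)=\int_{s>0}K(u,u-h)\,\chi_r(u,u-h)\,(f\omega)(u-h)\dd h .
\]
Let $\|\mathcal R^+\|$ be the sum, over the $n-k$ components of $\mathcal R_r^+$, of the supremum in $r$ of their operator norms on $L^2(\mu)$. The hypothesis of Theorem~\ref{main} is that $\|\mathcal R^+\|<\infty$.

For $\delta>0$ and bounded $f$, the truncated half-order time derivative is
\[
\Lambda_\delta f=\int_{|\sigma|>\delta}\Delta_{(0,\sigma)}f\,\frac{\mathrm d\sigma}{|\sigma|^{3/2}} .
\]
It multiplies the exponential $e^{i(\xi\cdot x+\tau t)}$ by
\begin{equation}\label{symbol}
p_\delta(\tau)=\int_{|\sigma|>\delta}\frac{1-\cos\tau\sigma}{|\sigma|^{3/2}}\dd\sigma,
\qquad\text{and}\qquad 0\le p_\delta(\tau)\uparrow c_0|\tau|^{1/2}\ \text{ as }\delta\downarrow0 .
\end{equation}
Here $c_0>0$ is an absolute constant. For $\varphi\in C_c^\infty(\PP^k)$ we have $\|\Delta_{(0,\sigma)}\varphi\|_{L^1}\le C_\varphi\min(1,|\sigma|)$. Hence the limit
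\[
D_t^{1/2}\varphi=c_0^{-1}\lim_{\delta\to0}\Lambda_\delta\varphi
\]
exists in $L^1(\PP^k)$.

\begin{definition}
As in \cite{Hof}, $D_t^{1/2}A$ is the distribution modulo constants which acts on mean-zero functions $\varphi\in C_c^\infty(\PP^k)$ by
\begin{equation}\label{halfdef}
(D_t^{1/2}A)(\varphi)=\int_\RR\Big(\int_{\RR^k}A(x,t)\,D_t^{1/2}\varphi(x,t)\dd x\Big)\dd t .
\end{equation}
The function $A$ is \emph{regular} if each component of $D_t^{1/2}A$ is given by a function in $BMO$.
\end{definition}

The convergence of \eqref{halfdef} will be seen in Subsection~\ref{proofmain}.

\subsection{Main Results}

We work with the time-symmetric transform, truncated in the time variable only:
\[
T_\delta f(u)=\int_{|s|>\delta}K(u,u-h)f(u-h)\dd h .
\]
All our estimates are in terms of the quantity
\[
M=L+\sup_{\delta>0}\ \sup_{Q\text{ a cube}}\ |Q|^{-1/2}\|T_\delta\one_Q\|_{L^2(Q)} .
\]
Lemma~\ref{reduction} shows that $M\lesssim L+\|\mathcal R^+\|$. Theorem~\ref{main} therefore follows from the next statement, which also contains the quantitative bound of \cite[Subsection~2.2]{Hof}.

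\begin{theorem}\label{main2}
Suppose that $L\le\epsilon_k$ and $M<\infty$. Then $\|D_t^{1/2}A\|_{BMO}\lesssim M$, and \eqref{carleson} holds with $C\lesssim M^2$.
\end{theorem}

We also recover the estimate for compactly supported functions in \cite[Theorem~1.2]{Hof}, although we do not need it for Theorem~\ref{main}. Let $D_{par}$ be the Fourier multiplier on $\PP^k$ with symbol $\|(\xi,\tau)\|$.

\begin{theorem}\label{compact}
Suppose that $L\le\epsilon_k$, that $M<\infty$, and that $A$ is supported in a cylinder of radius $R$. Then $\|D_{par}A\|_{L^2(\PP^k)}^2\lesssim M^2R^{k+2}$.
\end{theorem}

The numbers $L$ and $M$ do not change when $A$ is replaced by $R^{-1}A(x_0+Rx,t_0+R^2t)$. The conclusions of both theorems, and the bounds in \eqref{density}, are invariant under the same rescaling. We may therefore always work at unit scale near the origin.

\subsection{Passing to the Time-Symmetric Transform}

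\begin{lemma}\label{reduction}
We have $M\lesssim L+\|\mathcal R^+\|$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $r=\delta^{1/2}$. By \eqref{density}, the operator $f\mapsto\mathcal R_r^+(f/\omega)$ has norm $\lesssim\|\mathcal R^+\|$ on $L^2(\PP^k)$. Its kernel is $K(u,u-h)\chi_r(u,u-h)\one_{\{s>0\}}$. Let $T_\delta^+$ be the operator with kernel $K(u,u-h)\one_{\{s>\delta\}}$.

These two kernels agree if $|s|\ge64r^2$, and also if $\|h\|\le r/8$. For all other $h$ we have $\|h\|\gtrsim r+|y|$. By \eqref{size}, the difference of the kernels is therefore bounded by a constant times
\[
L\,(r+|y|)^{-k-2}\,\one_{\{|s|<64r^2\}} .
\]
The integral of this function over $\PP^k$ is $\lesssim L$. Young's inequality shows that $T_\delta^+$ has norm $\lesssim L+\|\mathcal R^+\|$ on $L^2(\PP^k)$. Since $K$ is antisymmetric, $T_\delta=T_\delta^+-(T_\delta^+)^*$ in each component. So $T_\delta$ obeys the same bound, and we apply it to $\one_Q$.
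\end{proof}

\subsection{A Coercive Estimate for Periodic Graphs}

A function on $\PP^k$ is called \emph{periodic} if it has period $4$ in each of its $k+1$ variables. For real vector-valued periodic functions, $\langle f,g\rangle$ denotes the average of $f\cdot g$ over the period cell $\TT=(-1,3)^{k+1}$, and $\|f\|_2^2=\langle f,f\rangle$. Fourier series are written $f=\sum\widehat f(\xi,\tau)e^{i(\xi\cdot x+\tau t)}$, with $(\xi,\tau)\in(\frac\pi2\mathbb Z)^{k+1}$.

For a periodic Lip$(1,1/2)$ function $B:\PP^k\to\RR^{n-k}$, set
\[
N_\delta B(u)=\int_{|s|>\delta}w(h)\,G_s(\Delta_hB(u))\dd h .
\]
The function $B$ is bounded, and $w(h)(1+|y|^2/|s|)$ is integrable over $\{|s|>\delta\}$. Consequently, all integrals and sums in this subsection converge absolutely.

\begin{proposition}\label{coercive}
Let $B$ be periodic with $\|B\|_{lip}\le\epsilon_k$. Then, for every $\delta>0$,
\[
\langle N_\delta B,\Lambda_\delta B\rangle\ge\tfrac14\|\Lambda_\delta B\|_2^2,
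\qquad\text{and hence}\qquad \|\Lambda_\delta B\|_2\le4\|N_\delta B\|_2 .
\]
\end{proposition}

We first prove two calculus lemmas about the function
\[
\lambda(h)=1-\tfrac32\epsilon_k^2\Big(1+\frac{|y|^2}{|s|}\Big).
\]
The first says that $\lambda(h)$ is a lower bound for the derivative of $G_s$. This bound is negative when $|y|^2/|s|$ is large. The second lemma says that the negative part is harmless after integration in $y$.

\begin{lemma}\label{monotone}
If $s\ne0$ and $|z|,|z'|\le\epsilon_k\|h\|$, then
\[
\big(G_s(z)-G_s(z')\big)\cdot(z-z')\ge\lambda(h)\,|z-z'|^2 .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ lie on the segment $[z',z]$ and put $q=|\zeta|^2/(4|s|)$. Since $\|h\|^2\le2(|y|^2+|s|)$, we have $q\le\frac12\epsilon_k^2(1+|y|^2/|s|)$. The derivative of $G_s$ at $\zeta$ is the symmetric matrix
\[
e^{-q}\Big(I-\frac{\zeta\otimes\zeta}{2|s|}\Big).
\]
Its eigenvalues are at least $e^{-q}(1-2q)\ge1-3q\ge\lambda(h)$. Now integrate along the segment.
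\end{proof}

\begin{lemma}\label{gauss}
For $s\ne0$ and $(\xi,\tau)\in\RR^k\times\RR$,
\[
\int_{\RR^k}w(h)\,\lambda(h)\,\big(1-\cos(\xi\cdot y+\tau s)\big)\dd y\ \ge\ \frac14\,\frac{1-\cos\tau s}{|s|^{3/2}} .
\]
\end{lemma}

\begin{proof}
Put $b=(4\pi)^{k/2}|s|^{-3/2}$, $a=|s||\xi|^2$ and $\kappa=1-e^{-a}\cos\tau s$. The Fourier transform of the Gaussian, and its Laplacian in $\xi$, give
\[
\int_{\RR^k}w(h)\,e^{i\xi\cdot y}\dd y=b\,e^{-a},\qquad
\int_{\RR^k}w(h)\,\frac{|y|^2}{|s|}\,e^{i\xi\cdot y}\dd y=b\,(2k-4a)\,e^{-a}.
\]
Therefore
\begin{align*}
\int_{\RR^k}w(h)\big(1-\cos(\xi\cdot y+\tau s)\big)\dd y&=b\kappa,\\
\int_{\RR^k}w(h)\frac{|y|^2}{|s|}\big(1-\cos(\xi\cdot y+\tau s)\big)\dd y
&=b\big(2k\kappa+4ae^{-a}\cos\tau s\big)\le(2k+4)\,b\kappa .
\end{align*}
In the last step we used $ae^{-a}\le1-e^{-a}\le\kappa$. The integral in the statement is thus at least
\[
\big(1-\tfrac32(2k+5)\epsilon_k^2\big)\,b\kappa=\tfrac12b\kappa .
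\]
Finally, $b\ge|s|^{-3/2}$, and $2\kappa\ge1-\cos\tau s$ because the difference equals $1+(1-2e^{-a})\cos\tau s\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{coercive}]
Let $f$ and $g$ be bounded and periodic. The substitution $(u,h)\mapsto(u-h,-h)$ changes the sign of $G_s(\Delta_hB(u))$ and preserves $w(h)$. Averaging the integrals before and after this substitution, we get
\begin{equation}\label{symN}
\langle N_\delta B,g\rangle=\frac12\int_{|s|>\delta}w(h)\,\big\langle G_s(\Delta_hB),\Delta_hg\big\rangle\dd h .
\end{equation}
In the same way,
\begin{equation}\label{symL}
\langle g,\Lambda_\delta f\rangle=\frac12\int_{|\sigma|>\delta}\big\langle\Delta_{(0,\sigma)}g,\Delta_{(0,\sigma)}f\big\rangle\frac{\mathrm d\sigma}{|\sigma|^{3/2}} .
\end{equation}

Fix $h$ with $s\ne0$ and take $f=\Delta_hB$. All values of $f$ lie in the ball of radius $\epsilon_k\|h\|$. Lemma~\ref{monotone}, with $z=f(x,t)$ and $z'=f(x,t-\sigma)$, gives the pointwise bound
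\[
\Delta_{(0,\sigma)}\big(G_s(f)\big)\cdot\Delta_{(0,\sigma)}f\ge\lambda(h)\,|\Delta_{(0,\sigma)}f|^2 .
\]
We use \eqref{symL} with $g=G_s(f)$ and with $g=f$, and then Parseval's identity, to obtain
\begin{equation}\label{SV}
\langle G_s(f),\Lambda_\delta f\rangle\ge\lambda(h)\,\langle f,\Lambda_\delta f\rangle
=2\lambda(h)\sum_{\xi,\tau}p_\delta(\tau)\big(1-\cos(\xi\cdot y+\tau s)\big)|\widehat B(\xi,\tau)|^2 .
\end{equation}

Now take $g=\Lambda_\delta B$ in \eqref{symN}. Since $\Delta_h\Lambda_\delta B=\Lambda_\delta\Delta_hB$, the inner product under the integral is the left side of \eqref{SV}. By Lemma~\ref{gauss} and the definition of $p_\delta$,
\begin{align*}
\langle N_\delta B,\Lambda_\delta B\rangle
&\ge\sum_{\xi,\tau}p_\delta(\tau)|\widehat B(\xi,\tau)|^2\int_{|s|>\delta}w(h)\lambda(h)\big(1-\cos(\xi\cdot y+\tau s)\big)\dd h\\
&\ge\frac14\sum_{\xi,\tau}p_\delta(\tau)^2|\widehat B(\xi,\tau)|^2=\frac14\|\Lambda_\delta B\|_2^2 .
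\end{align*}
The second assertion follows from the Cauchy--Schwarz inequality, as $\Lambda_\delta B$ is a bounded function.
\end{proof}

\subsection{Localization by Reflection}

Recall that $Q_1=(-1,1)^{k+1}$.

\begin{proposition}\label{local}
Suppose that $L\le\epsilon_k$ and $M<\infty$. There is a periodic function $B$, with $B=A$ on $Q_1$ and $\|B\|_{lip}\le L$, such that
\begin{equation}\label{localbounds}
\sup_{\delta>0}\|\Lambda_\delta B\|_2\lesssim M
\qquad\text{and}\qquad
\sum_{\xi,\tau}\|(\xi,\tau)\|^2\,|\widehat B(\xi,\tau)|^2\lesssim M^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta:\RR\to[-1,1]$ be the function of period $4$ with $\theta(a)=a$ on $[-1,1]$ and $\theta(a)=2-a$ on $[1,3]$. Set
\[
B(x,t)=A\big(\theta(x_1),\dots,\theta(x_k),\theta(t)\big).
\]
Then $B$ is periodic and equals $A$ on $Q_1$. Since $\theta$ is $1$-Lipschitz and bounded, we have $\|B\|_{lip}\le L$ and $|\Delta_hB|\lesssim L\min(\|h\|,1)$.

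The function $B$ is invariant under the reflection $a\mapsto2-a$ in each variable. So is $N_\delta B$, because $w(h)$, $G_s$ and the region $\{|s|>\delta\}$ are unchanged when one coordinate of $h$ changes sign. Up to a null set, $\TT$ is the union of $2^{k+1}$ reflected copies of $Q_1$. Hence
\[
\|N_\delta B\|_2=|Q_1|^{-1/2}\|N_\delta B\|_{L^2(Q_1)} .
\]

Let $u\in Q_1$, and let $\eta(u)=1-\max(|x_1|,\dots,|x_k|,|t|)\in(0,1]$. The increments $h$ with $u-h\in Q_1$ contribute exactly $T_\delta\one_{Q_1}(u)$ to $N_\delta B(u)$. Every other increment has $|y|\ge\eta(u)$ or $|s|\ge\eta(u)$, and so has $\|h\|\ge\eta(u)$. We use \eqref{size} and the fact that $\{\|h\|\le r\}$ has measure comparable to $r^{k+2}$ to get
\[
|N_\delta B(u)-T_\delta\one_{Q_1}(u)|
\lesssim L\int_{\|h\|\ge\eta(u)}\frac{\min(\|h\|,1)}{\|h\|^{k+3}}\dd h
\lesssim L\Big(1+\log\frac1{\eta(u)}\Big).
\]
The function $\log(1/\eta)$ is square integrable on $Q_1$. Thus $\|N_\delta B\|_2\lesssim M$, uniformly in $\delta$, and Proposition~\ref{coercive} gives the first bound in \eqref{localbounds}.

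By \eqref{symbol} and monotone convergence, that bound implies $\sum|\tau||\widehat B|^2\lesssim M^2$. Also $\sum|\xi|^2|\widehat B|^2=\|\nabla_xB\|_2^2\lesssim L^2$, since $B$ is Lipschitz in $x$. Adding these estimates gives the second bound.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}\label{proofmain}

Both conclusions now follow from Proposition~\ref{local} by routine arguments. In each part, we first rescale $A$ and then let $B$ be the function given by that proposition.

\begin{proof}[Proof of the Carleson estimate]
It suffices to prove \eqref{carleson} for $(X,t)=\Phi(0,0)$ and $R=1/2$. The points of $\Gamma\cap C_{1/2}(X,t)$ have the form $\Phi(u)$ with $u\in C'_{1/2}(0,0)$. For such $u=(x,t)$ and for $r<1/2$, we have $\Gamma\cap C_r(\Phi(u))\subset\Phi(C'_r(u))$. Moreover $C'_r(u)\subset Q_1$, where $A=B$.

Write $\rho=\|(\xi,\tau)\|$, and let $B_r$ be the sum of the terms with $\rho\le1/r$ in the Fourier series of $B$. It is a real trigonometric polynomial. In the definition of $\beta_{2,\mu}(\Phi(u),r)$, take $V$ to be the graph of the time-independent affine map $x+y\mapsto B(u)+(y\cdot\nabla_x)B_r(u)$. By \eqref{density},
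\[
\beta_{2,\mu}(\Phi(u),r)^2\lesssim r^{-k-4}\int_{C'_r(0,0)}\big|B(u+h)-B(u)-(y\cdot\nabla_x)B_r(u)\big|^2\dd h .
\]
As a function of $u$, the expression inside the absolute value has Fourier coefficients
\[
\big(e^{i(\xi\cdot y+\tau s)}-1-i\,\xi\cdot y\,\one_{\{r\rho\le1\}}\big)\widehat B(\xi,\tau).
\]
The factor in parentheses has modulus at most $|\tau s|+|\xi\cdot y|^2\le r^2\rho^2$ if $r\rho\le1$, and at most $2$ otherwise. Parseval's identity and \eqref{localbounds} now give
\begin{align*}
\int_0^{1/2}\int_{C'_{1/2}(0,0)}\beta_{2,\mu}(\Phi(u),r)^2\dd u\,\frac{\mathrm dr}r
&\lesssim\sum_{\xi,\tau}|\widehat B(\xi,\tau)|^2\int_0^\infty\min(r^4\rho^4,1)\,\frac{\mathrm dr}{r^3}\\
&=\sum_{\xi,\tau}\rho^2\,|\widehat B(\xi,\tau)|^2\lesssim M^2 .
\end{align*}
In view of \eqref{density}, this proves \eqref{carleson}.
\end{proof}

\begin{proof}[Proof of the $BMO$ estimate]
We claim that, for each cube $Q$ and each $\varphi\in C_c^\infty(Q)$ of mean zero,
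\begin{equation}\label{dual}
|(D_t^{1/2}A)(\varphi)|\lesssim M|Q|^{1/2}\|\varphi\|_{L^2(Q)} .
\end{equation}
Suppose this is known. By the Riesz representation theorem, $D_t^{1/2}A$ is given on $Q$ by a unique mean-zero function $g_Q$, and $\|g_Q\|_{L^2(Q)}\lesssim M|Q|^{1/2}$. If $Q\subset Q^*$, then $g_{Q^*}-g_Q$ is constant on $Q$. So the $g_Q$ define a single function modulo constants, whose $BMO$ norm is $\lesssim M$.

To prove \eqref{dual}, rescale so that $Q=Q_{1/2}$, and write $A=B+E$ in \eqref{halfdef}. Since $B$ is bounded and $\Lambda_\delta$ is symmetric, \eqref{localbounds} gives
\[
\Big|\int_{\PP^k}B\,D_t^{1/2}\varphi\Big|
=c_0^{-1}\lim_{\delta\to0}\Big|\int_Q(\Lambda_\delta B)\,\varphi\Big|\lesssim M\|\varphi\|_{L^2(Q)} .
\]
The function $E$ vanishes on $Q_1$ and has $\|E\|_{lip}\le2L$. Also $D_t^{1/2}\varphi(x,t')=0$ unless $x\in(-\frac12,\frac12)^k$. Hence only the times $|t'|\ge1$ contribute to the pairing with $E$. For these times, using $\int\varphi=0$,
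\[
\int_{\RR^k}E(x,t')\,D_t^{1/2}\varphi(x,t')\dd x
=-c_0^{-1}\int_Q\varphi(x,t)\bigg[\frac{E(x,t')}{|t'-t|^{3/2}}-\frac{E(0,t')}{|t'|^{3/2}}\bigg]\dd x\dd t .
\]
For $(x,t)\in Q$ we have $|t|<1/4$, and
\[
|E(x,t')-E(0,t')|\lesssim L,\qquad |E(0,t')|\le2L|t'|^{1/2},\qquad
\big||t'-t|^{-3/2}-|t'|^{-3/2}\big|\lesssim|t'|^{-5/2}.
\]
So the term in square brackets is $\lesssim L|t'|^{-3/2}$ in absolute value. Integrating over $|t'|\ge1$, we find that the contribution of $E$ converges and is $\lesssim L\|\varphi\|_{L^1(Q)}\lesssim M\|\varphi\|_{L^2(Q)}$. This proves \eqref{dual}.
\end{proof}

The proofs of Theorems~\ref{main2} and~\ref{main} are complete.

\subsection{Proof of Theorem~\ref{compact}}

Rescale so that $A$ is supported in $Q_{1/2}$, and let $B$ be given by Proposition~\ref{local}. Then $|A|+|B|\lesssim L$. Put $U=(-1,1)^k\times(-\frac12,\frac12)$. Since $A-B$ vanishes on $Q_1$, we have $|\Lambda_\delta(A-B)|\lesssim L$ on $U$. Outside $U$, the support condition gives
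\[
|\Lambda_\delta A(x,t)|\lesssim L\,(1+|t|)^{-3/2}\,\one_{(-1,1)^k}(x).
\]
Together with \eqref{localbounds}, these bounds show that $\|\Lambda_\delta A\|_{L^2(\PP^k)}\lesssim M$ for all $\delta$. By Plancherel's theorem and \eqref{symbol}, $\int|\tau||\widehat A|^2\dd\xi\dd\tau\lesssim M^2$, where $\widehat A$ is now the Fourier transform on $\RR^{k+1}$. Since also $\|\nabla_xA\|_{L^2(\PP^k)}\lesssim L$, the theorem follows.\qed

\end{document}
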